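\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{The Evidence for Redundant Neural Networks\\ and Model Comparison in Hadron Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bayesian evidence for a network with one sigmoid hidden layer and biases is studied without the Hessian approximation, which fails when some units are redundant. The exponent governing the evidence at high statistics (the learning coefficient) is derived exactly in three cases: for one input, for two inputs and one output, and for any numbers of inputs and outputs if there are sufficiently many redundant units. The first two cases hold at every width. For more than one input only upper bounds, and values for a few units, were available. As an application the exponent is obtained for every size of the two-sector network used to extract the proton form factors and the two-photon exchange correction.
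\end{abstract}

\section{Introduction}

Many hadronic observables are described by functions which cannot yet be computed from the underlying theory. They have to be fitted, and the outcome depends on the parametrization. Bayesian statistics treats this dependence by assigning to each parametrization a weight, its evidence.

Graczyk and Juszczak \cite{GJ} applied this idea to the proton form factors (FFs) and the two-photon exchange (TPE) correction. Their main result is a set of 102 neural networks ranked by the evidence, from which a systematic uncertainty is obtained. The evidence was evaluated in the Hessian approximation \cite{MacKay}, which requires isolated, non-degenerate maxima of the likelihood. However, a scan over network sizes is meant to include networks that are larger than necessary, and for these the requirement fails.

The appropriate framework is Watanabe's singular learning theory \cite{Wbook}. It replaces half the number of parameters by the learning coefficient $\lambda$, which must be computed for each model. For networks without biases $\lambda$ is known for one input \cite{AW1,A09} and for a few hidden units \cite{A19}, and it is known for linear activation \cite{AW2}. For $N\ge2$ inputs and a general width $H$ there are upper bounds \cite{A19,W01}. The most recent ones are the counting bound of Kurumadani \cite{Kuru} and Watanabe's bound of order $H^{N/(N+1)}$ \cite{W26}. We are not aware of a matching lower bound. The TPE correction depends on two variables, so it falls into this open case.

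In this paper $\lambda$ is determined for sigmoid networks with biases. The result covers both sectors of the network of Ref.~\cite{GJ} at all widths, as well as sufficiently redundant networks in every dimension. Instead of resolving singularities we pass, by a Fourier transform, to the sublevel sets of a random polynomial. The idea that curved sublevel sets are rare comes from the work of Basu, Guo, Zhang and Zorin-Kranich on Tarry's problem in two variables \cite{BGZZ}. We also use a convexification device of Christ \cite{Christ}.

Sect.~2 relates the evidence to a volume. The formula for $\lambda$ is stated in Sect.~3 and proved in Sect.~4. Its consequences for elastic $e^\pm p$ scattering are discussed in Sect.~5.

\section{Remarks on the Evidence}

Consider a fixed set of measurements with independent Gaussian errors proportional to $n^{-1/2}$, where $n$ measures the luminosity. For a model $\mathcal N$ with parameters $w$ one has
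\[
\chi^2(w)=|\sqrt n\,\Phi(w)-\zeta|^2 .
\]
Here $\Phi(w)$ collects the differences between the predicted and the true observables, in units of the errors at $n=1$, and $\zeta$ is a standard normal vector. Up to a factor common to all models the evidence is
\[
\mathcal P(\mathcal D|\mathcal N)=\int_{\mathcal W}e^{-\chi^2(w)/2}\,\mathcal P(w|\mathcal N)\,dw .
\]
We take for $\mathcal W$ a large cube centred at zero and assume that the prior is continuous and positive on it. A truncated Gaussian is an example.

Notice that $\frac n2|\Phi|^2-|\zeta|^2\le\chi^2\le2n|\Phi|^2+2|\zeta|^2$. Hence, for each $\zeta$,
\begin{equation}\label{evidence}
\mathrm{vol}\{|\Phi|\le\delta\}=\delta^{2\lambda+o(1)}\ \ (\delta\to0)
\quad\Longrightarrow\quad
\mathcal P(\mathcal D|\mathcal N)=n^{-\lambda+o(1)} .
\end{equation}
For the lower bound one keeps only the region $|\Phi|\le n^{-1/2}$. For the upper bound one splits the integral at $|\Phi|=n^{-1/2}\ln n$. If the zeros of $\Phi$ are non-degenerate then $2\lambda$ is the number of parameters, in agreement with the Hessian approximation.

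\section{Networks with Redundant Units}

\subsection{Multi-layer perceptron}

A network with $N$ inputs, $H$ hidden units and $M$ outputs is the map
\[
f_w(x)=d+\sum_{i=1}^H a_i\,\varphi(b_i\cdot x+c_i),\qquad \varphi(u)=\frac1{1+e^{-u}},
\]
where $x,b_i\in\R^N$, $a_i,d\in\R^M$ and $c_i\in\R$. Let the true function $f^*$ be such a network, with the smallest possible number $r\le H$ of units and with weights inside the cube. Then $h=H-r$ units are redundant.

Let $x_1,x_2,\dots$ be dense in a bounded open set, and put $\|f\|=\max_{i\le\kappa}|f(x_i)|$. The quantity of interest is
\[
V(\delta)=\mathrm{vol}\{w\in\mathcal W:\ \|f_w-f^*\|\le\delta\}.
\]

\subsection{The learning coefficient}

For $k=0,1,\dots$ let $S_k$ be the set of multi-indices $\beta\in\mathbb N^N$ with $1\le|\beta|\le k$, and let
\[
D_k=|S_k|=\binom{N+k}{N}-1,\qquad T_k=\sum_{\beta\in S_k}\beta_1=\binom{N+k}{N+1}.
\]
Denote by $L$ the broken line through the points $(MT_k,MD_k)$. It is concave, with slope $N/(k+1)$ between $MT_k$ and $MT_{k+1}$. Define
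\begin{equation}\label{ell}
\ell_{N,M}(h)=\frac1N\sum_{l=1}^N L(h_l),\qquad h_l=h+N+1-2l,
\end{equation}
with one exception: $\ell_{2,1}(h)=h$ for $h\le7$. The two prescriptions agree at $h=7$. We often write $\ell$ for $\ell_{N,M}(h)$.

\begin{theorem}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $N=1$, while $M$ and $h$ are arbitrary;
\item[(b)] $N=2$, $M=1$, while $h$ is arbitrary;
\item[(c)] $N,M$ are arbitrary and $h\ge H_0$, where $H_0$ depends only on $N,M$.
\end{itemize}
Then for every sufficiently large $\kappa$ one has $V(\delta)=\delta^{2\lambda+o(1)}$, where
\begin{equation}\label{main}
2\lambda=M+(N+M+1)\,r+\ell_{N,M}(h).
\end{equation}
The same holds if $\|\cdot\|$ is the $L^2$ norm on a bounded open set.
\end{theorem}

The last statement identifies $\lambda$ with the learning coefficient of Ref.~\cite{Wbook}. For large $h$,
\[
\ell_{N,M}(h)\sim\frac{M}{N!}\left[\frac{(N+1)!\,h}{M}\right]^{N/(N+1)} ,
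\]
so the order of growth which bounds the bias-free network from above \cite{W26} is attained here.

The proof also shows that $\ell$ is the real log canonical threshold of the Vandermonde-type ideal generated by all $\sum_{i\le h}a_ib_i^\beta$, $\beta\ne0$. For this ideal the counting bound \cite{A19,Kuru} reads $\min\{Mh,L(h)\}$. In our three cases it is therefore exact, except when (\ref{ell}) applies and $|h-MT_k|<N-1$ for some $k$. There it is strictly too large. For instance $\ell_{2,1}(10)=107/12$, whereas $L(10)=9$. The shifts $h_l$ have the same origin as in the linear network \cite{AW2}. The function $L$ for $N=1$ is due to Aoyagi \cite{A09}, so in case (a) only the treatment of the biases is new.

\section{Derivation}

We write $A\lesssim B$ for $A\le CB$, and $A\preceq B$ for $A\le C(\ln1/\delta)^CB$, with $C$ independent of $\delta$. The symbol $|\cdot|$ also denotes the volume of a set, and $e_l$ are the unit vectors. In Sects.~\ref{s:stair}--\ref{s:poly} we assume $h\ge1$ in case (a), $h\ge7$ in case (b), and $h$ large in case (c).

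\subsection{Staircases}\label{s:stair}

A \emph{staircase} is a finite set $S$ of non-zero multi-indices such that $S\cup\{0\}$ is closed under lowering any component. We need a random staircase, with average denoted by $\langle\cdot\rangle$, and numbers $\tau_1\le\dots\le\tau_N$ such that
\begin{equation}\label{stair}
M\Big\langle\sum_{\beta\in S}\beta_l\Big\rangle=h_l,\qquad
\beta\cdot\tau\le1\ \ (\beta\in S),\qquad \beta\cdot\tau\ge1\ \ (0\neq\beta\notin S).
\end{equation}
For some $k$ one of the two situations below occurs. Our assumptions on $h$ give $Mk\ge2(N-1)$, so the probabilities used do not exceed one.

\emph{(I) $h_N<MT_k<h_1$.} Start from $S_k$ and treat each $l$ independently. If $h_l\ge MT_k$, add $(k+1)e_l$ with probability $(h_l-MT_k)/(M(k+1))$ and put $\tau_l=1/(k+1)$. Otherwise remove $ke_l$ with probability $(MT_k-h_l)/(Mk)$ and put $\tau_l=1/k$.

\emph{(II) All $h_l$ lie in $[MT_k,MT_{k+1}]$.} Put $\tau_l=1/(k+1)$. If $h_N=MT_k$, add elements to $S_k$ as in (I). If $h_1=MT_{k+1}$, remove elements from $S_{k+1}$ as in (I). For intermediate $h$ take a mixture of these two distributions.

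In both situations (\ref{stair}) holds, $\tau_1=1/(k+1)$, and $S_{k-1}\subset S\subset S_{k+1}$. The sum $\sum_{\beta\in S}(1-\beta\cdot\tau)$ has the same value for every $S$ that occurs and for $S_k$. Moreover $L(h_l)=MD_k+N\tau_l(h_l-MT_k)$. Therefore
\begin{equation}\label{dual}
M\langle|S|\rangle=\sum_lh_l\tau_l+M\sum_{\beta\in S_k}(1-\beta\cdot\tau)=\ell .
\end{equation}

In case (b) we have in addition $S\supset S_2$, and the number $n_3$ of elements of degree three in $S$ satisfies
\begin{equation}\label{n3}
\langle n_3\rangle\ge2 .
\end{equation}
Indeed, for $h=7,8,9$ Eq.~(\ref{stair}) gives $2h=8+3\langle n_3\rangle$. For $h\ge10$ at most one of the four such elements is missing.

\subsection{Lower bound on the volume}\label{s:lower}

Let $r$ units stay within $\delta$ of the true ones. The vectors $b_i$ of the remaining units form an $N\times h$ matrix. Its singular values $s_l$ have the Jacobian $\prod_ls_l^{h-N}\prod_{l<m}(s_l^2-s_m^2)$. Hence the matrices with $s_l\in[1,2]\cdot4^{-l}\delta^{\tau_l}$ fill a volume $\gtrsim\prod_l\delta^{h_l\tau_l}$.

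Fix such a matrix and small $c_i$. After a rotation of the inputs $|b_{il}|\le\delta^{\tau_l}$, and for bounded $x$
\[
\sum_ia_i[\varphi(b_i\cdot x+c_i)-\varphi(c_i)]=\sum_{\beta\in S_k}\frac{x^\beta}{\beta!}\sum_ia_i\varphi^{(|\beta|)}(c_i)b_i^\beta+O(\delta).
\]
When the $a_i$ run over a small cube, the coefficient of $x^\beta$ is $O(\delta^{\beta\cdot\tau})$. Cut the range of the coefficients into cells of side $\delta$. Some cell has a preimage of volume $\gtrsim\prod_{\beta\in S_k}\delta^{M(1-\beta\cdot\tau)}$, and the differences of its points make all the coefficients $O(\delta)$. Finally $d$ is adjusted to within $\delta$. By (\ref{dual}), $V(\delta)\gtrsim\delta^{2\lambda}$.

In the remaining cases, $h=0$ and case (b) with $h<7$, it is enough to take $|a_i|\le\delta$ for the redundant units.

\subsection{Sublevel sets of a random polynomial}\label{s:poly}

\begin{lemma}\label{l:poly}
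Let $K=k+1$ and $\delta\le\delta_1,\dots,\delta_K\le\delta_*$. Let $\xi(b)=\sum_{\beta\in S_K}\xi_\beta b^\beta$, where the $\xi_\beta$ are independent and uniform on $[-1/\delta_{|\beta|},1/\delta_{|\beta|}]^M$. Put $E=\{|b|\le1:\ |\xi(b)|_\infty\le1\}$. Then
\[
\mathbb E\,|E|^h\le\delta^{-o(1)}\,\delta_*^{\ell},
\]
uniformly in the $\delta_j$.
\end{lemma}

We shall use three standard facts.
\begin{itemize}
\item \emph{Markov's inequality.} A polynomial of degree at most $K$ which is bounded by one on an interval of length $l$ has $j$-th derivative $\lesssim l^{-j}$ there.
\item \emph{The \L ojasiewicz inequality} \cite{BCR}. If a polynomial $B$ vanishes at all zeros of a polynomial $A$ in a closed ball, then $|A|\gtrsim|B|^C$ on that ball.
\item \emph{The triangular bound.} Let $\mathcal B$ be a symmetric convex set. Suppose that the $j$-th coordinate is at most $A_j$ in modulus on those points of $\mathcal B$ whose later coordinates vanish. Then $|\mathcal B|\lesssim\prod_jA_j$. This follows from Fubini's theorem, because half the difference of two points of $\mathcal B$ lies in $\mathcal B$. The same argument applies to blocks of coordinates.
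\end{itemize}

\paragraph{Step 1: adapted coordinates.}
Fix $0<\eta\le1/2$; constants may depend on $\eta$. As $\xi(0)=0$, we have $|E|\gtrsim\delta^N$. In the spirit of Ref.~\cite{Christ}, choose a convex subset $\Omega$ of the unit ball for which $|E\cap\Omega|/|\Omega|^\eta$ is at least half of its supremum. Comparison with the whole ball gives
\[
|\Omega|\gtrsim\delta^{2N},\qquad |E|\lesssim\delta^{-2N\eta}|E\cap\Omega| .
\]
Comparison with a convex $\Omega'\subset\Omega$ gives
\begin{equation}\label{spread}
|E\cap\Omega'|\le2\,(|\Omega'|/|\Omega|)^\eta\,|E\cap\Omega| .
\end{equation}

Apply the Cholesky decomposition with pivoting to the John ellipsoid of $\Omega$. After a permutation of the components of $b$ it yields coordinates
\[
z=z^0+\mathrm{diag}(s_1,\dots,s_N)^{-1}\,Wb
\]
in which $\Omega$ lies in a fixed ball and has volume $\gtrsim1$. Here $W$ is bounded and lower triangular with unit diagonal, and $1\ge s_1\ge\dots\ge s_N\gtrsim\delta^{2N}$ may be taken to be powers of two. By adding to $z_m$ bounded multiples of $z_{m-1},\dots,z_1$, in this order, we make each $W_{ml}$ an integer multiple of $s_m/s_l$. A bounded translation makes $z^0$ an integer vector.

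We call such coordinates a \emph{frame} and put $\Lambda=1+|z^0|\lesssim\delta^{-2N}$. For given $s$ and $z^0$ the number of frames is
\begin{equation}\label{frames}
\lesssim\prod_{l<m}s_l/s_m=\prod_ls_l^{N+1-2l}.
\end{equation}
From now on derivatives, distances and volumes refer to $z$.

\paragraph{Step 2: thickness.}
For $z\in E\cap\Omega$ let $\rho(z)\le1$ be the largest power of two such that $|\partial^\beta\xi(z)|_\infty\le\rho^{-|\beta|}$ for all $\beta$. Since $\rho(z)\gtrsim\delta$, it has a constant value $\rho$ on a subset $F$ with $|F|\succeq|E\cap\Omega|$.

If $\rho<1$, then at each point of $F$ some component of $\xi$ has a derivative of some order $j\geq1$ which is $\gtrsim\rho^{-j}$ in modulus. It can be taken along one of the directions $(1,i_2,\dots,i_N)$ with $i_m\in\{0,\dots,K\}$, because these directional derivatives determine all partial derivatives of order $j$. Keeping a fixed fraction of $F$, we make the component, the order and the direction constant. The shear $z_m\to z_m-i_mz_1$ gives a new frame in which the direction is $e_1$.

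Let $\gamma$ be the power of two with $\gamma\le|F|<2\gamma$. Then:
\begin{itemize}
\item[(F1)] $F$ lies in a fixed ball, and $|\partial^\beta\xi|\lesssim\rho^{-|\beta|}$ on $F$ for all $\beta$, including $\beta=0$.
\item[(F2)] Every line parallel to $e_1$ meets $F$ in a set covered by $O(1)$ intervals of length $O(\rho)$. In particular $\gamma\lesssim\rho$.
\item[(F3)] Any $O(1)$ slabs of half-width $u$ cover at most half of $F$, where $u$ is a suitable negative power of $\ln(1/\delta)$.
\end{itemize}
Property (F2) is trivial for $\rho=1$. Otherwise the two conditions that a component is bounded by one and that its $j$-th derivative is large define $O(1)$ intervals on the line, and Markov's inequality bounds their lengths. Property (F3) follows from (\ref{spread}).

For a given frame, $\rho$ and $\gamma$, let $\mathcal A$ be the event that such a set $F$ exists. We shall prove
\begin{equation}\label{claim}
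\gamma^h\,\Prob(\mathcal A)\preceq\Lambda^{-N}\,\Gamma,\qquad \Gamma=\delta_*^\ell\prod_ls_l^{-h_l}.
\end{equation}
This implies the lemma. Indeed, $|E|\preceq\delta^{-2N\eta}\gamma\prod_ls_l$ for the frame constructed above. In the sum over frames the powers of $s_l$ cancel, by (\ref{frames}) and the definition of $h_l$. The sums over $s$, $\rho$, $\gamma$, and the sum of $\Lambda^{-N}$ over $z^0$, are all $\preceq1$. Hence $\mathbb E|E|^h\preceq\delta^{-2Nh\eta}\delta_*^\ell$, and $\eta$ is arbitrary.

\paragraph{Step 3: probabilities as volumes.}
For a staircase $S$ let $U_S$ be the span of $1$ and the $z^\beta$, $\beta\in S$. Let $U_S^0$ be its subspace of polynomials vanishing at $z^0$. Volume is measured by all the coefficients in $U_S$, and by the non-constant ones in $U_S^0$. For any symmetric convex set $\mathcal B$ of polynomials,
\begin{equation}\label{slice}
\Prob(\text{all components of }\xi\text{ lie in }\mathcal B)\lesssim\Big(|\mathcal B\cap U_S^0|\prod_{\beta\in S}\delta_*s^{-\beta}\Big)^M .
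\end{equation}

To see this, expand a component of $\xi$ in the monomials $(Wb)^\beta=s^\beta(z-z^0)^\beta$. The new coefficients have a density bounded by a constant times the uniform density on a box with sides of order $1/\delta_{|\beta|}$. Fix those with $\beta\notin S$. Since $S$ is a staircase, the remaining monomials span $U_S^0$, and the passage to the coefficients of $z^\beta$ is triangular with determinant $\prod_{\beta\in S} s^\beta$. Half the difference of two admissible polynomials lies in $\mathcal B\cap U_S^0$, which gives (\ref{slice}).

The bound (\ref{slice}) holds for each $S$, so we may take its geometric mean over the random staircase. By (\ref{stair}) and (\ref{dual}) the factor $\prod_{\beta\in S}(\delta_*s^{-\beta})^M$ then becomes $\Gamma$.

We also note that for every $q\in\mathcal B\cap U_S$
\begin{equation}\label{cone}
|q(z^0)|\cdot|\mathcal B\cap U_S^0|\lesssim|\mathcal B\cap U_S| ,
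\end{equation}
because $\mathcal B\cap U_S$ contains the cone with base $\mathcal B\cap U_S^0$ and apex $q$.

\paragraph{Step 4: case (a).}
Properties (F2) and (F3) force $\rho\succeq1$. By (F1) all coefficients of $\xi$ are $\preceq1$. Take the corresponding cube for $\mathcal B$. Eq.~(\ref{cone}) with $q=1$ or $q=z^{|S|}$ gives $|\mathcal B\cap U_S^0|\preceq\Lambda^{-|S|}$. Since $M\langle|S|\rangle=\ell\ge1$, we obtain (\ref{claim}).

\paragraph{Step 5: case (b).}
Call points $z^1,\dots,z^4$ of the fixed ball \emph{good} if $|z^1-z^0|\ge u$ and each $z^i$ is at distance at least $u$ from all lines through two of $z^0,\dots,z^{i-1}$. By (F3) the good quadruples in $F^4$ have volume at least $(\gamma/2)^4$. Integration over the quadruples gives
\[
\Prob(\mathcal A)\lesssim\gamma^{-4}\sup_{\rm good}\Prob(\xi\in\mathcal B),
\]
where $\mathcal B$ is the set of polynomials $q$ with $|\partial^\beta q(z^i)|\le C\rho^{-|\beta|}$ for all $\beta$ and $i=1,\dots,4$.

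A polynomial of degree at most $j$ which has multiplicity greater than $j/2$ at four points, no three of them collinear, is zero. Indeed, by B\'ezout's theorem it vanishes on each of the infinitely many smooth conics through these points. Thus the linear map sending $q$ to its derivatives of order at most $\lfloor j/2\rfloor$ at the $z^i$ is injective. Apply the \L ojasiewicz inequality to the sum of squares of its maximal minors and to the product of the signed areas of the four triangles. These areas are $\gtrsim u^2$, so Cramer's rule gives
\begin{equation}\label{four}
q\in\mathcal B,\quad\deg q\le j\quad\Longrightarrow\quad\text{all coefficients of $q$ are }\preceq\rho^{-\lfloor j/2\rfloor}.
\end{equation}

For the six-dimensional space of conics we need more. Let $y_{ij}(z)$ be the signed distance from the line through $z^i$ and $z^j$. The conic $y_{23}y_{24}$ vanishes at $z^2,z^3,z^4$ and is $\succeq1$ in modulus at $z^1$, and likewise for the other points. Hence the map from conics to their four values has a right inverse of norm $\preceq1$. On $\mathcal B$ these values are $O(1)$, and the two remaining coordinates are $\preceq1/\rho$ by (\ref{four}). Therefore $|\mathcal B\cap U_{S_2}|\preceq\rho^{-2}$.

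Next, $\mathcal B$ contains a constant multiple of $y_{12}y_{34}/\rho$. We have $|z^i-z^0|\gtrsim u\Lambda$, so the triangles $z^0z^1z^2$ and $z^0z^3z^4$ have areas $\succeq\Lambda$. It follows that $|y_{12}(z^0)y_{34}(z^0)|\succeq\Lambda^2$, and (\ref{cone}) gives $|\mathcal B\cap U^0_{S_2}|\preceq\rho^{-1}\Lambda^{-2}$.

We add the monomials of higher degree using (\ref{four}) and the triangular bound. The result is $|\mathcal B\cap U_S^0|\preceq\Lambda^{-2}\rho^{-\vartheta(S)}$, where
\[
\vartheta(S)=1+\sum_{\beta\in S,\ |\beta|\ge3}\lfloor|\beta|/2\rfloor\le1+\frac12\Big(\sum_{\beta\in S}|\beta|-8-n_3\Big).
\]
By (\ref{stair}) and (\ref{n3}), $\langle\vartheta\rangle\le h-4$. Thus $\gamma^h\Prob(\mathcal A)\preceq(\gamma/\rho)^{h-4}\Lambda^{-2}\Gamma$. Since $\gamma\lesssim\rho$, this is (\ref{claim}).

\paragraph{Step 6: case (c).}
Next to each point of $F$ take a block of $(K+1)^N$ neighbouring points of the lattice $\rho\mathbb Z^N$, and let $X$ be the union of these blocks. By (F1), $|\xi|\lesssim1$ on $X$. Choose a subset $Y\subset X$ of $J=D_K+1$ points which maximizes the modulus of the Vandermonde determinant of degree $K$. Its Lagrange polynomials are bounded by one on $X$.

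Let $\mathcal B$ be the set of polynomials of degree at most $K$ with $|q|\le C$ on $Y$. The components of $\xi$ lie in $\mathcal B$, and there are $\lesssim\rho^{-NJ}$ possible sets $Y$. Interpolation on the blocks shows that
\begin{equation}\label{jets}
|\partial^\beta q|\lesssim\rho^{-|\beta|}\quad\text{on $F$, for all }q\in\mathcal B .
\end{equation}
We derive two bounds on the coefficients of $q\in\mathcal B$.

First, by (F3) the set $F$ contains the vertices of a simplex of volume $\succeq1$. Write $q$ as a form of degree $K$ in the $N+1$ barycentric coordinates. Each monomial has an exponent of at least $K/(N+1)$. So its coefficient is determined by the derivatives of order at most $\mu=\lfloor NK/(N+1)\rfloor$ at the corresponding vertex. By (\ref{jets}) all coefficients of $q$ are $\preceq\rho^{-\mu}$.

Second, there are powers of two $\gamma_1,\dots,\gamma_N\lesssim1$, independent of $q$, with
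\[
\gamma_1\lesssim\rho,\qquad\prod_l\gamma_l\succeq\max(\gamma,\rho^N),
\]
such that the coefficient of the lexicographically leading monomial $z^\beta$ of $q$ is $\lesssim\prod_l\gamma_l^{-\beta_l}$. If $\gamma\le\rho^N$ this follows from (\ref{jets}), with all $\gamma_l=\rho$. Otherwise sort the fibres of $F$ in the direction $e_1$ by length. We find $\gamma_1$ and a set $F_1\subset\R^{N-1}$ over which the fibres have length at least $\gamma_1$, with $\gamma_1|F_1|\succeq\gamma$. By (F2), $\gamma_1\lesssim\rho$. On each of these lines the set $\{|q|\lesssim1\}$ consists of $O(1)$ intervals, one of which has length $\gtrsim\gamma_1$. By Markov's inequality the coefficient of $z_1^{\beta_1}$ is $\lesssim\gamma_1^{-\beta_1}$ on $F_1$. We repeat the argument for this coefficient on $F_1$, and so on.

When $\beta_1>\mu$, the first bound improves the second by the factor $\rho^{\beta_1-\mu}$. We have $S\supset S_{k-1}$ and $\sum_{\beta\in S_{k-1}}(\beta_1-\mu)_+=T_{k-1-\mu}$. Use the triangular bound in lexicographic order, and then (\ref{cone}) with $q$ a constant multiple of $1$ or of some $z_l^{k-1}$. This gives
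\[
|\mathcal B\cap U_S^0|\preceq\Lambda^{-(k-1)}\,\rho^{T_{k-1-\mu}}\prod_{\beta\in S}\prod_l\gamma_l^{-\beta_l}.
\]

Insert this in (\ref{slice}), take the geometric mean, and sum over $Y$ and over the $\preceq1$ choices of the $\gamma_l$. Since $\gamma^h\prod_l\gamma_l^{-h_l}\preceq\prod_l\gamma_l^{-N}\preceq\rho^{-N^2}$, we get
\[
\gamma^h\,\Prob(\mathcal A)\preceq\Lambda^{-M(k-1)}\,\rho^{\,MT_{k-1-\mu}-NJ-N^2}\,\Gamma .
\]
Now $T_{k-1-\mu}$ grows like $k^{N+1}$, while $J$ grows like $k^N$. For large $k$ the exponent of $\rho$ is therefore positive, and $M(k-1)\ge N$. This proves (\ref{claim}) and the lemma. \qed

\subsection{Small moments}

Let either $\psi_j=1$ for all $j$, or $\psi_j=\varphi^{(j)}$ for all $j$. Define the moments
\[
m_\beta=\sum_{i=1}^ha_i\,\psi_{|\beta|}(c_i)\,b_i^\beta .
\]
Let $v_h(\delta)$ be the volume of the set on which $|m_\beta|\le\delta$ for all $\beta\in S_K$. Here $|b_i|\le1$, the $a_i$ and $c_i$ lie in a fixed bounded range, and $K$ is large enough in terms of $h$.

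\begin{lemma}\label{l:mom}
One has $v_h(\delta)\le\delta^{\ell-o(1)}$ in cases (a) and (b), and for $h\ge H_1(N,M)$ in general. For all $N,M$ and $h\ge1$ one has $v_h(\delta)\le\delta^{1-o(1)}$.
\end{lemma}

\begin{proof}
The last claim follows from the single condition on $m_{e_1}$. It is linear in $a_1$ with slope $\psi_1(c_1)b_{11}$, and $\psi_1>0$.

Now let $h$ be as in Lemma~\ref{l:poly}. We may assume $\ell\le h$, which is automatic in (a) and (b) and true for large $h$. The Fej\'er kernel $\int(1-|\xi|)_+e^{i\xi x}d\xi$ is non-negative, and it is $\gtrsim1$ for $|x|\le1$. Majorize by rescaled Fej\'er kernels the conditions on the components of the $m_\beta$, and the range of the $a_i$. The integrals over the $a_i$ factorize, and
\[
v_h(\delta)\lesssim\mathbb E\Big(\int|E_c|\,dc\Big)^h .
\]
Here $E_c$ is the set $E$ for the polynomial $\sum_\beta\xi_\beta\psi_{|\beta|}(c)b^\beta$, with the $\xi_\beta$ uniform on $[-1/\delta,1/\delta]^M$.

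The real zeros of $\varphi^{(j)}$ are simple. Indeed, $\varphi^{(j)}=Q_j(\varphi)$, where $Q_1=y(1-y)$ and $Q_{j+1}=y(1-y)Q_j'$. By Rolle's theorem all $j+1$ roots of $Q_j$ are simple. Let $\omega(c)$ be the minimum of one and the distance from $c$ to the zeros of $\psi_1,\dots,\psi_K$. Then $\omega\lesssim|\psi_j|\lesssim1$, and Lemma~\ref{l:poly} gives $\mathbb E|E_c|^h\le\delta^{-o(1)}(\delta/\omega)^\ell$.

The region $\omega<\delta$ contributes $\lesssim\delta^h\le\delta^\ell$. On the rest, H\"older's inequality bounds the expectation by
\[
\Big(\int\frac{dc}{\omega}\Big)^{h-1}\int\omega^{h-1}\,\mathbb E|E_c|^h\,dc\le\delta^{\ell-o(1)},
\]
because $h-1-\ell\ge-1$.

In case (b) with $h<7$, add $7-h$ units with $|a_i|\le\delta$. This shows that $\delta^{7-h}v_h(\delta)\lesssim v_7(C\delta)\le\delta^{7-o(1)}$.
\end{proof}

The construction of Sect.~\ref{s:lower} works equally for $\psi_j=1$. Together with Lemma~\ref{l:mom} it gives the statement on the Vandermonde-type ideal made in Sect.~3.

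\subsection{Upper bound on the volume}

By compactness it is enough to work near a point $w^0$ with $f_{w^0}=f^*$. Outside finitely many such neighbourhoods $\|f_w-f^*\|$ is bounded away from zero once $\kappa$ is large, because the $x_i$ are dense and $f_w$ is analytic.

We group the units by their position at $w^0$, as is done for bias-free networks \cite{A09}. Units with $b_i=0$ at $w^0$ form the \emph{flat} group. The others form groups with a common value $\theta=(b_\theta,c_\theta)$ of $(b_i,c_i)$, and we include the positions of the true units among the $\theta$. The identity $\varphi(-u)=1-\varphi(u)$ gives a volume-preserving change of the weights, so we may assume that no two $\theta$ are opposite. For a function $q$ put
\[
\nu_\theta[q]=\sum_{i\in\theta}a_i\,q(b_i,c_i)-a^*_\theta\,q(\theta),
\]
where $a_\theta^*$ is the true output weight at $\theta$, or zero if there is no true unit there. The Taylor expansion reads
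\begin{align}
f_w(x)-f^*(x)={}&m_0+\sum_{\beta\ne0}m_\beta\frac{x^\beta}{\beta!}\nonumber\\
&+\sum_{\theta,\beta,j}\nu_\theta\big[(b-b_\theta)^\beta(c-c_\theta)^j\big]\,\frac{x^\beta}{\beta!\,j!}\,\varphi^{(|\beta|+j)}(b_\theta\cdot x+c_\theta).\label{taylor}
\end{align}
The $m_\beta$ are the moments of the flat group with $\psi_j=\varphi^{(j)}$, and $m_0=d-d^*+\sum_{\rm flat}a_i\varphi(c_i)$.

\paragraph{All coefficients are small.}
The functions of $x$ in (\ref{taylor}) are linearly independent. This is seen from their complex poles, an argument familiar from identifiability theory \cite{Feff}. In a finite linear relation take the $\theta$ with the largest $|b_\theta|$, and let $Q(x)$ be the polynomial multiplying its highest derivative of $\varphi$. For an odd prime $p$, the hyperplane $b_\theta\cdot x+c_\theta=i\pi p$ is polar for another $\theta'$ only if $\theta'=(p'/p)\theta$ with an odd integer $|p'|<p$. For each $\theta'$ this happens for at most one $p$. So $Q$ vanishes on infinitely many hyperplanes, and $Q=0$. Thus no $\theta$ occurs in the relation, and then its polynomial part vanishes too.

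Let $\mathfrak m$ be the maximal ideal in the ring of analytic germs at $w^0$. Let $I$ be the ideal generated by the components of all $f_w(x_i)-f^*(x_i)$. Modulo any power $\mathfrak m^j$ the sum (\ref{taylor}) is finite, so by linear independence each of its coefficients lies in $I+\mathfrak m^j$. By Krull's intersection theorem it lies in $I$. Hence, for large $\kappa$ and near $w^0$, any prescribed finite set of coefficients is $\lesssim\|f_w-f^*\|$. For the $L^2$ norm one replaces the values at the $x_i$ by integrals against monomials.

\paragraph{Contributions of the groups.}
Assume $\|f_w-f^*\|\le\delta$. The condition on $m_0$ confines $d$ to a volume $\lesssim\delta^M$. The conditions for different groups involve disjoint variables, so their volumes multiply. The flat group, or a group with $a^*_\theta=0$, contributes at most $v_{h'}(C\delta)$ up to a constant, where $h'$ is its size. In the second case we use $q=(b-b_\theta)^\beta$ and $\psi_j=1$.

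For a group with $a_\theta^*\ne0$, rotate the outputs so that $a_\theta^*=(A,0,\dots,0)$. At $w^0$ the weights $a_i$ of the group add up to $a_\theta^*$. So we can label its units $0,1,\dots,h'$ in such a way that the first component $a_0^{(1)}$ is non-zero. For $i\ge1$ use the variables $a_i$, $b_i'=b_i-b_0$ and $c_i'=c_i-c_\theta$. When these are given:
\begin{itemize}
\item $q=1$ fixes $a_0$ to within $O(\delta)$;
\item $q=b-b_0$ fixes $b_0$ to within $O(\delta)$, since the first component of $\nu_\theta[q]$ is $\sum_{i\ge1}a_i^{(1)}b_i'-A(b_\theta-b_0)$;
\item $q=c-c_\theta$ then fixes $c_0$ to within $O(\delta)$.
\end{itemize}
This gives a factor $\delta^{N+M+1}$.

Now take $q=(c-c_\theta)(b-b_0)^\beta$ in the first component and $q=(b-b_0)^\beta$ in the others, with $\beta\ne0$. Both unit $0$ and the true unit drop out, and
\[
\Big|\sum_{i=1}^{h'}a_i'\,(b_i')^\beta\Big|\lesssim\delta,\qquad a_i'=\big(a_i^{(1)}c_i',\,a_i^{(2)},\dots,a_i^{(M)}\big).
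\]
The density of $a_i'$ has only a logarithmic singularity, so it belongs to every $L^p$ with $p<\infty$. By H\"older's inequality these conditions contribute $\lesssim v_{h'}(C\delta)^{1-1/p}$, with $p$ arbitrary.

\paragraph{Summation.}
The numbers $h'$ of all the groups add up to $h$. It remains to check that each group contributes an exponent of at least $h'\ell(h)/h$.

In cases (a) and (b) this follows from Lemma~\ref{l:mom}, because $\ell$ is concave and $\ell(0)=0$. In case (c), $\ell(x)$ is concave for $x\ge N-1$ and unbounded, and its slope tends to zero. After enlarging $H_1$, the ratio $\ell(x)/x$ therefore decreases to zero for $x\ge H_1$. This settles the groups with $h'\ge H_1$. A group with $1\le h'<H_1$ contributes an exponent of at least one, which is enough as soon as $\ell(h)/h\le1/H_1$. This condition, together with $h\ge H_1$, defines $H_0$.

Thus $V(\delta)\le\delta^{2\lambda-o(1)}$, and the theorem is proved. \qed

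\section{Application: Extraction of the Proton Structure}

\subsection{Form factors and the TPE term}

The reduced cross section for elastic $e^\pm p$ scattering is modelled in Ref.~\cite{GJ} by
\[
\sigma_R=\frac{Q^2}{4M_p^2}G_M^2(Q^2)+\varepsilon\,G_E^2(Q^2)\pm\Delta\tilde C_{2\gamma}(Q^2,\varepsilon).
\]
We take the architecture described in the caption of Fig.~1 of that paper. The FF sector has $g$ units and maps $Q^2$ to $(G_E,G_M)$. The TPE sector has $t$ units and maps $(Q^2,\varepsilon)$ to $\Delta\tilde C_{2\gamma}$. There are $4(g+t)+3$ weights. The variant in which the FF units also feed the TPE output \cite{G11} is not treated here.

Assume that the true functions are given by sectors of minimal sizes $g^*$ and $t^*$, with $G_M>0$ and $\sigma_R>0$. Let the cross section, the ratio $G_E/G_M$ and the positron-to-electron ratio $R_{+/-}$ be measured at $\kappa$ kinematic points as in Sect.~3, with known normalizations. To fix the sign of the FFs, we restrict the prior to weights for which $G_M$ at these points is at least a small positive constant.

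At each point $\sigma_R$ and $R_{+/-}$ determine $\Delta\tilde C_{2\gamma}$ and the one-photon cross section. The ratio $G_E/G_M$ then determines both FFs, and this inversion is smooth. So $|\Phi|$ is comparable with $\|f_w-f^*\|$ whenever either is small.

\subsection{Ranking of the networks}

The two sectors have no common weights, so their volumes multiply. From (\ref{evidence}) and cases (a) and (b) of the theorem we obtain, for all $g\ge g^*$ and $t\ge t^*$,
\begin{equation}\label{rank}
\ln\frac{\mathcal P(\mathcal D|\mathcal N_{g,t})}{\mathcal P(\mathcal D|\mathcal N_{g^*,t^*})}
=-\frac{\ell_{1,2}(g-g^*)+\ell_{2,1}(t-t^*)}{2}\,\ln n+o(\ln n).
\end{equation}
A network with $g<g^*$ or $t<t^*$ is suppressed exponentially in $n$, since $|\Phi|$ is then bounded away from zero.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cccccccccccc}
$h$&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
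FF: $\ell_{1,2}$&1&2&$\frac52$&3&$\frac72$&4&$\frac{13}3$&$\frac{14}3$&5&$\frac{16}3$&$\frac{17}3$&6\\
TPE: $\ell_{2,1}$&1&2&3&4&5&6&7&$\frac{23}3$&$\frac{25}3$&$\frac{107}{12}$&$\frac{19}2$&10\\
weights: $4h$&4&8&12&16&20&24&28&32&36&40&44&48
\end{tabular}
\caption{Contribution of $h$ redundant units to $2\lambda$ in each sector, compared with the number of their weights.}\label{tab}
\end{table}

Table~\ref{tab} lists the exponents. The best network of Ref.~\cite{GJ} has $g=2$ and $t=4$, and the largest ones considered there have eight more units. Suppose that $(2,4)$ is the true size. Then eight extra FF units lower the evidence by the factor $n^{-7/3+o(1)}$, and eight extra TPE units by $n^{-23/6+o(1)}$. The non-degenerate Occam factor would give $n^{-16}$ in both cases. Redundancy is thus penalized much less than the count of weights suggests, and differently in the two sectors. These exponents are also the input required by the singular Bayesian information criterion \cite{DP}.

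\subsection{Uncertainty due to the parametrization}

In Ref.~\cite{GJ} the systematic uncertainty $\Delta R_{+/-}$ is the evidence-weighted dispersion of the best-fit predictions. Consider it at one of the measured points, for a finite set of networks which contains $\mathcal N_{g^*,t^*}$, with the exact evidence as the weight.

For every network that is large enough the best fit has $\chi^2=O(1)$, so its prediction is within $O(n^{-1/2})$ of the truth. The smaller networks have bounded predictions and exponentially small weights. By (\ref{rank}) all networks other than $\mathcal N_{g^*,t^*}$ carry a total weight of at most $n^{-1/2+o(1)}$. Hence
\[
\Delta R_{+/-}\le n^{-3/4+o(1)} .
\]
Under our assumptions this uncertainty falls faster than the statistical error $n^{-1/2}$, in spite of the weak Occam penalty.

\section{Summary}

The exponent of the evidence for a sigmoid network with biases is given by Eqs.~(\ref{ell}) and (\ref{main}). For one input, and for two inputs and one output, this holds at every width. It gives the high-statistics ranking (\ref{rank}) of all two-sector networks for the FFs and the TPE correction without the Hessian approximation. In every other dimension the formula holds once the number of redundant units is large enough.

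The result is asymptotic. It assumes a prior of bounded support and a true function which some finite network represents exactly. The logarithmic and constant factors in the evidence have not been determined, and no data have been refitted, so the numerical ranking of Ref.~\cite{GJ} is neither confirmed nor refuted. For $N\ge3$, and for $N=2$ with several outputs, the range $h<H_0$ remains open. The bias-free $\tanh$ network, which has only odd moments, is not covered either.

\begin{thebibliography}{99}
\bibitem{GJ} K.~M. Graczyk and C. Juszczak, \emph{Applications of neural networks in hadron physics}, arXiv:1409.5244.
\bibitem{MacKay} D.~J.~C. MacKay, Neural Comput. \textbf{4} (1992) 448.
\bibitem{Wbook} S. Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}, Cambridge University Press (2009).
\bibitem{AW1} M. Aoyagi and S. Watanabe, IEICE Trans. \textbf{J88-D-II} (2005) 2112.
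\bibitem{A09} M. Aoyagi, \emph{Log canonical threshold of Vandermonde matrix type singularities and generalization error of a three-layered neural network in Bayesian estimation}, Int. J. Pure Appl. Math. \textbf{52} (2009) 177.
\bibitem{A19} M. Aoyagi, Entropy \textbf{15} (2013) 3714; Entropy \textbf{21} (2019) 561.
\bibitem{AW2} M. Aoyagi and S. Watanabe, Neural Networks \textbf{18} (2005) 924.
\bibitem{W01} S. Watanabe, Neural Networks \textbf{14} (2001) 1049; IEEE Trans. Neural Netw. \textbf{12} (2001) 1475.
\bibitem{Kuru} Y. Kurumadani, \emph{Upper bounds for local learning coefficients of three-layer neural networks}, arXiv:2603.12785.
\bibitem{W26} S. Watanabe, \emph{A statistical difference between single-layer learning and hierarchical learning in wide neural networks}, arXiv:2607.23397.
\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.
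\bibitem{Christ} M. Christ, \emph{Quasiextremals for a Radon-like transform}, arXiv:1106.0722, Sect.~5.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer (1998), Sect.~2.6.
\bibitem{Feff} C. Fefferman, Rev. Mat. Iberoam. \textbf{10} (1994) 507.
\bibitem{G11} K.~M. Graczyk, \emph{Two-photon exchange effect studied with neural networks}, arXiv:1106.1204.
\bibitem{DP} M. Drton and M. Plummer, J. R. Stat. Soc. B \textbf{79} (2017) 323.
\end{thebibliography}

\end{document}
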